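\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\e}{\mathbf e}
\allowdisplaybreaks[4]

\begin{document}

\title[Kolitsch's Identities for Every Number of Colors]
{Jacobi Forms and Kolitsch's Identities for Every Number of Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c\phi_k(n)$ count the $k$-colored generalized Frobenius partitions of $n$. Kolitsch expressed $c\phi_k(n)$ through the partition function $p(n)$ for $k=5,7,11$. Chan, Wang and Yang extended his identities, with an error term, to primes $k\ge13$, and Aygin and Nguyen to squarefree $k$ coprime to $6$. We give an identity of this kind for every $k$. Its error term vanishes when $k\le 12$ and is positive for all $n\ge1$ when $k\ge13$. We find its asymptotic size and show that this size is essentially the least possible. In particular, $c\phi_k(n)$ is a finite linear combination of values $p(\alpha n+\beta)$ only for $k=1,5,7,11$.
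\end{abstract}

\maketitle

\section{Introduction}

Let $p(n)$ be the number of partitions of $n$. Take $k$ copies of the non-negative integers, distinguished by color. A $k$-colored generalized Frobenius partition of $n$ is a pair of finite sets of colored integers, having the same size, such that this size and all the entries add up to $n$. These objects were introduced by G.E. Andrews \cite{Andrews}, who wrote $c\phi_k(n)$ for their number. For example, $c\phi_1(n)=p(n)$ and $c\phi_k(1)=k^2$, and the pairs consisting only of zeros show that
\begin{equation}\label{binom}
c\phi_k(n)\ge\binom kn^2 .
\end{equation}
With the usual notation $(a;q)_\infty=\prod_{j\ge0}(1-aq^j)$, the generating function $\mathrm C\Phi_k(q)=\sum_{n\ge0}c\phi_k(n)q^n$ is the coefficient of $\xi^0$ in
\begin{equation}\label{product}
(-\xi q;q)_\infty^k\,(-\xi^{-1};q)_\infty^k .
\end{equation}
For even $k$, we write $c\psi_k(n)$ for the coefficient of $\xi^{-k/2}q^n$ in \eqref{product}. This is the function $c\psi_{k,0}(n)$ of Y. Jiang, L. Rolen and M. Woodbury \cite{JRW}. All these functions are taken to be $0$ off the non-negative integers.

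L.W. Kolitsch \cite{K1989,K1991} proved that
\begin{equation}\label{Kol}
c\phi_\ell(n)=p(n/\ell)+\ell\, p\Big(\ell n-\frac{\ell^2-1}{24}\Big),\qquad \ell=5,7,11 ,
\end{equation}
and later (see \cite[Section 1]{Wang}) that
\begin{equation}\label{Kol9}
c\phi_9(n)=c\phi_3(n/3)+3c\phi_3(3n-1).
\end{equation}
For any prime $\ell\ge5$, let $b_\ell(n)$ be the left side of \eqref{Kol} minus the right side. H.H. Chan, L. Wang and Y. Yang \cite[Theorem 4.1]{CWY} studied $(q^\ell;q^\ell)_\infty\sum b_\ell(n)q^n$ as a modular function on $\Gamma_0(\ell)$. They determined its behavior at the cusps and evaluated it for $\ell=13$. Z.S. Aygin and K.D. Nguyen \cite{AN} then treated all squarefree $k$ with $(k,6)=1$. They showed that
\begin{equation}\label{AN}
c\phi_k(n)=\sum_{a\mid(k,n)}\frac ka\,p\Big(\frac{kn}{a^2}-\frac{k^2-a^2}{24a^2}\Big)+b_k(n),
\end{equation}
where $(q;q)_\infty^k\sum b_k(n)q^n$ is a cusp form. They also showed that $b_k(n)=o(c\phi_k(n))$, and that $b_k(n)\neq0$ for infinitely many $n$ if $k\ge13$.

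Our aim is to remove all restrictions on $k$ and to determine the sign and size of the error term. Throughout the paper,
\[
K=(k,12),\qquad M=k/K,\qquad Q=12/K,\qquad D_k=k^2-12k+12 .
\]
Note that $(M,Q)=1$. For $d\mid M$, let
\[
P_d(n)=\begin{cases}
c\phi_K\big(dn-K(d^2-1)/24\big),&\text{if $d$ is odd},\\
c\psi_K\big(dn-K(d^2+2)/24\big),&\text{if $d$ is even}.
\end{cases}
\]
The second case occurs only when $8\mid k$. Define $T_k(n)$ and $b_k(n)$ by
\begin{equation}\label{main}
c\phi_k(n)=T_k(n)+b_k(n),\qquad T_k(n)=\sum_{a\mid(M,n)}\frac Ma\,P_{M/a}\Big(\frac na\Big).
\end{equation}
When $(k,6)=1$, this has the form \eqref{AN}.

In Section 2, we obtain $T_k(n)$ from a Hecke operator on Jacobi forms. In Section 3, we prove that $(q;q)_\infty^k\sum b_k(n)q^n$ is a cusp form for every $k$, and that it is zero for $k\le12$ (Theorem \ref{thm-cusp}). One argument thus gives \eqref{Kol}, \eqref{Kol9} and their two companions
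\begin{align*}
c\phi_8(n)&=c\phi_4(n/2)+2c\psi_4(2n-1),\\
c\phi_{10}(n)&=c\phi_2(n/5)+5c\phi_2(5n-2).
\end{align*}
In Section 4, we show that for each $k\ge13$,
\begin{equation}\label{asym}
b_k(n)\sim\frac{\sqrt{D_k}}{2\sqrt3\,n}\exp\Bigg(\pi\sqrt{\frac{2D_kn}{3k}}\Bigg),\qquad n\to\infty
\end{equation}
(Theorem \ref{thm-asym}). Section 5 contains our main result, Theorem \ref{thm-pos}:
\begin{equation}\label{pos}
b_k(n)>0\qquad\text{for all $k\ge13$ and all $n\ge1$.}
\end{equation}
So Kolitsch's identities are the cases of equality in an inequality that holds for all $k$ and $n$.

One would most like an exact formula in terms of $p(n)$ for every $k$. In Section 6, we prove that no finite linear formula of this kind exists unless $k=1,5,7$ or $11$. More precisely, the choice $K=(k,12)$ in \eqref{main} is forced, and the order of magnitude in \eqref{asym} cannot be lowered by more than a power of $n$ (Theorem \ref{thm-no}).

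The Jacobi form approach to \eqref{product} is due to K. Bringmann, Rolen and Woodbury \cite{BRW} and was developed in \cite{JRW}. The associated vector-valued modular forms were studied by R. Chen and X.-J. Zhu \cite{CZ}.

\section{Modular properties of $\mathrm C\Phi_k(q)$ and of the main term}

Let $\e(x)=e^{2\pi ix}$, $q=\e(\tau)$, $\xi=\e(z)$ and $\eta(\tau)=q^{1/24}(q;q)_\infty$. Set
\begin{equation}\label{J}
J(\tau,z)=q^{1/12}\xi^{1/2}(\xi q;q)_\infty(\xi^{-1};q)_\infty
=\frac1{\eta(\tau)}\sum_{s\in\Z}(-1)^sq^{(s+1/2)^2/2}\xi^{s+1/2}.
\end{equation}
For an integer matrix $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of determinant $m>0$, let
\[
(\Phi|_kA)(\tau,z)=\e\Big(-\frac{kmcz^2}{2(c\tau+d)}\Big)\,\Phi\Big(\frac{a\tau+b}{c\tau+d},\frac{mz}{c\tau+d}\Big),
\]
so that $(\Phi|_kA)|_{km}B=\Phi|_kAB$. Let $\chi$ be the character of $\eta^2$ on $\mathrm{SL}(2,\Z)$. Its values at $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ are $\e(1/12)$ and $-i$. We denote by $\mathcal J_k$ the space of holomorphic functions $\Phi(\tau,z)$ that involve only positive powers of $q$ and satisfy $\Phi|_k\gamma=\chi^k(\gamma)\Phi$ for $\gamma\in\mathrm{SL}(2,\Z)$, as well as
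\begin{equation}\label{elliptic}
\Phi(\tau,z+1)=(-1)^k\Phi(\tau,z),\qquad \Phi(\tau,z+\tau)=(-1)^kq^{-k/2}\xi^{-k}\Phi(\tau,z).
\end{equation}
The classical theta transformation formulas show that $J^k\in\mathcal J_k$.

By \eqref{elliptic}, each $\Phi\in\mathcal J_k$ can be written as
\[
\Phi=\sum_{r\bmod k}H_r(\tau)\Theta_r(\tau,z),\qquad
\Theta_r=\sum_{s\equiv r\,(\mathrm{mod}\,k)}(-1)^sq^{(s+k/2)^2/(2k)}\xi^{s+k/2}.
\]
We call the $H_r$ the components of $\Phi$. The behavior under $\tau\mapsto\tau+1$ gives
\begin{equation}\label{D}
H_r(\tau)=\sum_DA(r,D)q^{-D/(24k)},\qquad D\equiv k^2-12r(k-r)\pmod{24k},
\end{equation}
with $D$ bounded above. A pair $(r,D)$ with $D>0$ and $A(r,D)\ne0$ is a \emph{polar term} of $\Phi$. By \eqref{J}, the components of $J^k$ are
\begin{equation}\label{hkr}
h_{k,r}=\frac1{\eta^k}\sum_{\substack{x\in\Z^k\\x_1+\cdots+x_k=r}}q^{(|x|^2-r^2/k)/2}
=q^{\frac{r(k-r)}{2k}-\frac k{24}}\Big(\binom kr+O(q)\Big),\quad 0\le r<k.
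\end{equation}
Comparing with \eqref{product}, we have
\begin{equation}\label{hk0}
h_{k,0}=q^{-k/24}\mathrm C\Phi_k(q),\qquad h_{k,k/2}=q^{k/12}\sum_{n\ge0}c\psi_k(n)q^n\quad(k\text{ even}).
\end{equation}

We say that a positive integer $c$ is \emph{admissible} for $r$ if
\begin{equation}\label{adm}
\frac rg+\frac{ck(g-1)}{2g^2}\in\Z,\qquad\text{where }g=(c,k).
\end{equation}
This implies $g\mid2r$. The next lemma is a special case of known facts about Weil representations (see \cite{Scheithauer,Stromberg}).

\begin{lemma}\label{weil}
Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}(2,\Z)$ with $c>0$. There are numbers $\rho_{t,r}$ such that
\[
H_t(\gamma\tau)=(c\tau+d)^{-1/2}\sum_{r\bmod k}\rho_{t,r}H_r(\tau)
\]
for every $\Phi\in\mathcal J_k$. They satisfy $|\rho_{t,r}|\le\sqrt{(c,k)/k}$, and $\rho_{0,r}=0$ unless $c$ is admissible for $r$.
\end{lemma}

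\begin{proof}
Poisson summation gives $\Theta_r|_kS=(-i)^k\sqrt{\tau/(ik)}\sum_s\e(-rs/k)\Theta_s$. Hence
\begin{equation}\label{S}
H_t(-1/\tau)=(\tau/i)^{-1/2}k^{-1/2}\sum_{r\bmod k}\e(rt/k)H_r(\tau).
\end{equation}
Let $L=\{x\in\Z^k:\sum x_i=0\}$, and let $\lambda_r$ be the projection onto $L\otimes\mathbf R$ of the vector with $r$ ones followed by $k-r$ zeros. The $\lambda_r$ represent $L^*/L\cong\Z/k\Z$, and $\langle\lambda_r,\lambda_s\rangle=\min(r,s)-rs/k$. By \eqref{D} and \eqref{S}, the vector $(\eta^kH_r)$ transforms with weight $(k-1)/2$ under the Weil representation of $L$. Shintani's formula for its matrix entries \cite[Proposition 1.6]{Shintani} gives
\[
|\rho_{t,r}|=\frac1{\sqrt{kc^{k-1}}}\,\Bigg|\sum_{x\in(\lambda_t+L)/cL}\e\Big(\frac{a\langle x,x\rangle/2-\langle x,\lambda_r\rangle}c\Big)\Bigg|.
\]
On squaring, only pairs of vectors whose difference lies in $cL^*$ contribute, and we obtain
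\[
|\rho_{t,r}|^2=\frac1k\sum_{\alpha\in L^*/L,\ c\alpha=0}\e\Big(\frac{ac\langle\alpha,\alpha\rangle}2+\langle\alpha,a\lambda_t-\lambda_r\rangle\Big).
\]
The summand is a character of a cyclic group of order $g=(c,k)$, which proves the bound. For $t=0$, its value at the generator $\lambda_{k/g}$ is $\e\big(r/g+ack(g-1)/(2g^2)\big)$. The factor $a$ may be omitted, because $a$ is odd whenever $g$ is even. So the sum vanishes unless \eqref{adm} holds.
\end{proof}

We now apply to $J^K$ the index-raising Hecke operator of Eichler and Zagier \cite[Section 4]{EZ}, in the version with characters due to Gritsenko and Nikulin \cite{GN}. Let
\[
V_k(\tau,z)=\sum_{ad=M}(-1)^{K(d-1)/2}\sum_{b=0}^{d-1}J^K\Big(\frac{a\tau+bQ}d,az\Big).
\]

\begin{lemma}\label{hecke}
We have $V_k\in\mathcal J_k$, and its component with $r=0$ is $\sum_{n\ge0}T_k(n)q^{n-k/24}$.
\end{lemma}

\begin{proof}
Each summand involves only positive powers of $q$. It satisfies \eqref{elliptic} because $KQ=12$ and $Ka\equiv Kd\equiv k\pmod2$.

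The character $\chi^K$ factors through $\mathrm{SL}(2,\Z/Q\Z)$. Let $\delta=\operatorname{diag}(M,1)$. For an integer matrix $A$ of determinant $M$, put $\varepsilon(A)=\chi^K(A\delta^{-1}\bmod Q)$. The characters $\gamma\mapsto\chi^K(\delta\gamma\delta^{-1})$ and $\chi^k$ of $\mathrm{SL}(2,\Z)$ agree at $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, so they are equal. Thus
\[
\varepsilon(\gamma A)=\chi^K(\gamma)\varepsilon(A),\qquad\varepsilon(A\gamma)=\chi^k(\gamma)\varepsilon(A).
\]
It follows that $\sum_A\varepsilon(A)^{-1}J^K|_KA$, summed over the cosets $\mathrm{SL}(2,\Z)A$, is well defined and transforms with character $\chi^k$. Since $(M,Q)=1$, we may use the representatives $A=\left(\begin{smallmatrix}a&bQ\\0&d\end{smallmatrix}\right)$. As $d^2\equiv1\pmod Q$, we have $A\delta^{-1}\equiv dI$. The $3$-part of $\chi^K$ is trivial on $dI$, and $\chi(-I)=-1$, so $\varepsilon(A)=(-1)^{K(d-1)/2}$. The sum is therefore $V_k$, and $V_k\in\mathcal J_k$.

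Write $h_{K,s}=\sum_xC_s(x)q^x$. Summing over $b$, we find that the $r$-th component of $V_k$ is
\begin{equation}\label{Vr}
\sum_{\substack{ad=M\\a\mid r}}(-1)^{r-r/a}\,d\,\sideset{}{^*}\sum_xC_s(x)q^{ax/d},\qquad s=\frac ra+\frac{K(d-1)}2,
\end{equation}
where the star means that $d$ divides the integer $E=Q\big(x+(s+K/2)^2/(2K)\big)$. If $r=0$ and $ax/d=n-k/24$, then $E/d=(Qn+M)/a$, so this condition is $a\mid n$. Hence the coefficient of $q^{n-k/24}$ is
\begin{equation}\label{T}
\sum_{ad=M,\ a\mid n}d\,C_{K(d-1)/2}\Big(\frac{d^2}M\Big(n-\frac k{24}\Big)\Big).
\end{equation}
Modulo $K$, the index $K(d-1)/2$ is $0$ for odd $d$ and $K/2$ for even $d$. By \eqref{hk0}, the sum \eqref{T} equals $T_k(n)$.
\end{proof}

\begin{lemma}\label{polar}
Both $J^k$ and $V_k$ have the polar term $(0,k^2)$ with coefficient $1$. The other polar terms of $J^k$ have positive coefficients and $D<k^2$, and those of $V_k$ have $D\le k^2/4$. If $k\ge13$, the following also hold.
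\begin{enumerate}[{\rm (a)}]
\item The terms $(\pm1,D_k)$ of $J^k$ have coefficient $k$, and its remaining polar terms have $D<D_k$.
\item The polar terms of $V_k$ other than $(0,k^2)$ have $D<D_k$. The sum $w_k$ of $|A(r,D)|D^{3/2}$ over these terms satisfies
\[
w_k\le k^4/10\qquad\text{and}\qquad w_k\le0.3\,kD_k^{3/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The statements about $J^k$ follow from \eqref{hkr}. The same formula shows that the only polar term of $J^K$ is $(0,K^2)$, except that $J^{12}$ also has $(\pm1,12)$, with coefficient $12$. By \eqref{Vr}, a polar term $(s,D')$ of $J^K$ with coefficient $A'$ contributes, for each factorization $ad=M$, to at most $d$ classes $r\bmod k$. Each contribution has coefficient $\pm dA'$ and $D=a^2D'$. The term $(0,K^2)$ gives $D=k^2/d^2$, and for $d=1$ it gives $(0,k^2)$ with coefficient $1$. The extra terms for $K=12$ give $D\le k^2/12$.

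Let $k\ge13$, so that $M>1$, and put $\sigma=\sum_{d\mid M,\,d>1}1/d$. The count above yields
\[
\frac{w_k}{k^3}\le\begin{cases}\sigma,&\text{if }K<12,\\ \sigma+(1+\sigma)/\sqrt3,&\text{if }K=12.\end{cases}
\]
For $k=13,14,15$, we have $M=13,7,5$ and $D_k=25,40,57$. The terms in (b) then have $D=1,4,9$, and $w_k<1.6D_k^{3/2}$, so (b) holds.

Let $k\ge16$. Then $k^2/4<D_k$. If $\ell$ is the least prime factor of $M$, then
\[
\sigma\le\frac1M\sum_{a\le M/\ell}a=\frac M{2\ell^2}+\frac1{2\ell}\le\frac k{32}+\frac14\le\frac{3k}{64},
\]
because $M\le k/4$ if $\ell=2$ and $M\le k/3$ if $\ell=3$. Since $k^3/D_k^{3/2}<6.19$, this proves (b) for $K<12$. If $K=12$, then $k\ge24$, so $w_k/k^3\le k/10$ and $k^3/D_k^{3/2}<2.67$.
\end{proof}

\section{Kolitsch's identities for every $k$}

Recall from \cite[Section 2]{CWY} the theta series $\mathfrak A_k(q)=(q;q)_\infty^k\mathrm C\Phi_k(q)$. Let $k'=k$ for odd $k$ and $k'=2k$ for even $k$.

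\begin{theorem}\label{thm-cusp}
Let $k$ be a positive integer.
\begin{enumerate}[{\rm (a)}]
\item The series $(q;q)_\infty^k\sum_{n\ge0}b_k(n)q^n$ is a cusp form of weight $(k-1)/2$ on $\Gamma_0(k')$, with the multiplier system of $\mathfrak A_k(q)$.
\item If $k\le12$, then $J^k=V_k$. In particular, $b_k(n)=0$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H_r$ be the components of $\Psi=J^k-V_k$. The series in (a) is $\eta^kH_0$, and $\mathfrak A_k=\eta^kh_{k,0}$. A multiple of $k'$ is admissible only for $r\equiv0\pmod k$. By Lemma \ref{weil}, these two functions therefore transform in the same way under $\Gamma_0(k')$. By Lemma \ref{polar}, all polar terms of $\Psi$ have $D<k^2$. So every $\eta^kH_r$ vanishes at $\infty$, and Lemma \ref{weil} shows that $\eta^kH_0$ vanishes at every cusp. This proves (a).

For (b), we use the Taylor expansion in $z$, as in \cite[Section 3]{EZ}. The exponents of $q$ in $\Psi$ are positive and lie in $k/12+\Z$. Since $k\le12$, the quotient $\Psi/\eta^{2k}$ has no negative powers of $q$. Suppose that $\Psi\neq0$, and let $z^j$ be the lowest power of $z$ in this quotient. Its coefficient is a non-zero holomorphic modular form of weight $j-k$ on $\mathrm{SL}(2,\Z)$, so $j\ge k$.

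Now $J=2\pi i\eta^2z+O(z^3)$, and $J$ vanishes only on $\Z\tau+\Z$. Hence $\Psi/J^k$ is an entire elliptic function of $z$. It equals its value at $z=0$, which is a holomorphic modular form of weight $0$. Thus $\Psi$ is a constant multiple of $J^k$. The polar term $(0,k^2)$ shows that the constant is $0$, a contradiction.
\end{proof}

\begin{rem}
For $k=5,7,11$, the identities between the other components of $J^k$ and $V_k$ were obtained by a different method by Chen \cite[Theorem 3.1]{Chen}.
\end{rem}

\section{The size of $b_k(n)$}

Let
\[
G(x)=\frac{x\cosh x-\sinh x}{x^3}=\frac14\int_{-1}^1(1-t^2)e^{xt}\,dt=\frac13+\frac{x^2}{30}+\cdots .
\]
This is a power series in $x^2$ with positive coefficients. We have $G(x)\le e^x/(2x^2)$ for $x>0$, and the two sides are asymptotic as $x\to\infty$. Below, $\varphi$ is Euler's function.

\begin{lemma}\label{rad}
Let $\Phi\in\mathcal J_k$, let $\nu>0$ be an exponent allowed for $H_t$ by \eqref{D}, and put $y=\pi\sqrt{2\nu/(3k)}$. The coefficient of $q^\nu$ in $H_t$ is
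\[
\frac{\pi^2}{3\sqrt3\,k^2}\sum_{(r,D)}A(r,D)D^{3/2}W_t(r,D),\qquad
W_t(r,D)=\sum_{c=1}^\infty\frac{S_c}{c^{5/2}}\,G\Big(\frac{y\sqrt D}c\Big),
\]
where $(r,D)$ runs over the polar terms. The numbers $S_c$ depend on $k,t,r,D,\nu$ but not on $\Phi$. They satisfy $S_1=\e(rt/k)$ and $|S_c|\le\varphi(c)\sqrt{(c,k)}$. If $t=0$, then $S_c=0$ unless $c$ is admissible for $r$.
\end{lemma}

\begin{proof}
This is Rademacher's series \cite{Rademacher} in its vector-valued form \cite[Section 2]{DMMV}. We recall how it arises in order to fix the constants. Integrate $H_t(\tau)\e(-\nu\tau)$ along the Ford arcs of the Farey fractions of order $N$. On the arc at $a/c$, put $\tau=a/c+iw/c^2$. By Lemma \ref{weil},
\[
H_t(\tau)=(ic/w)^{-1/2}\sum_r\rho_{t,r}H_r(-d/c+i/w).
\]
The non-polar parts of the $H_r$ are bounded for $\operatorname{Re}(1/w)\ge1$, so they contribute $O(N^{-1/2})$, exactly as for $p(n)$. As $N\to\infty$, a term $q^{-\mu}$ of $H_r$, with $\mu=D/(24k)>0$, contributes $\rho_{t,r}$ times a root of unity times
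\[
\frac{2\pi}c\Big(\frac\mu\nu\Big)^{3/4}I_{3/2}\Big(\frac{4\pi\sqrt{\mu\nu}}c\Big)
=\frac{\pi^2D^{3/2}}{3\sqrt3\,k^{3/2}c^{5/2}}\,G\Big(\frac{y\sqrt D}c\Big).
\]
Thus $S_c$ is a sum of $\varphi(c)$ numbers of modulus $\sqrt k\,|\rho_{t,r}|$. The assertions about $S_c$ follow from Lemma \ref{weil} and \eqref{S}.
\end{proof}

\begin{theorem}\label{thm-asym}
For each $k\ge13$, there is an $\epsilon>0$ such that, as $n\to\infty$,
\[
b_k(n)=\frac{2\pi^2D_k^{3/2}}{3\sqrt3\,k}\,G\Bigg(\frac\pi6\sqrt{\frac{D_k(24n-k)}k}\Bigg)\big(1+O(e^{-\epsilon\sqrt n})\big).
\]
In particular, \eqref{asym} holds.
\end{theorem}

\begin{proof}
Apply Lemma \ref{rad} to $J^k-V_k$ with $t=0$ and $\nu=n-k/24$. The terms with $c\ge2$ contribute $O(G(y\sqrt D/2))$ to $W_0(r,D)$. By Lemma \ref{polar}, the largest $D$ that occurs is $D_k$, and it occurs only for $r=\pm1$, each time with coefficient $k$.
\end{proof}

\section{The sign of $b_k(n)$}

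To prove \eqref{pos} for all $k$ and $n$, we show that in each series $W_0(r,D)$ the term $c=1$ outweighs all the others together, once $n\ge k/12$. This is possible because
\[
\sum_{c=1}^\infty\frac{\varphi(c)}{c^{5/2}}=\frac{\zeta(3/2)}{\zeta(5/2)}<1.948<2 .
\]
In this section $\nu=n-k/24$, so that $y=\frac\pi6\sqrt{24n/k-1}$ when $\nu>0$.

\begin{lemma}\label{term}
Let $\nu>0$, and let $D>0$ satisfy the congruence in \eqref{D}. Put $x=y\sqrt D$ and $W=W_0(r,D)$.
\begin{enumerate}[{\rm (a)}]
\item If $n\ge k/12$, then $|W-G(x)|\le G(x)$.
\item If $r=\pm1$ and $x\ge5\pi/6$, then $\operatorname{Re}W\ge0.44\,G(x)$.
\item If $k\ge25$, then $|W|\le1.111\,G(x)+k/10$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ run over the integers admissible for $r$, write $g=(c,k)$, and put $Z=\sum_c\varphi(c)\sqrt g\,c^{-5/2}$. For $j\ge1$, we have
\[
\sum_c\varphi(c)\sqrt g\,c^{-5/2-2j}\le\zeta(3)/\zeta(4)<1.111 .
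\]
Expanding $G$ in its power series, we deduce that
\begin{equation}\label{WG}
|W-G(x)|\le\frac{Z-1}3+0.111\Big(G(x)-\frac13\Big).
\end{equation}

We estimate $Z$ by Euler products. The Euler factor of $\zeta(3/2)/\zeta(5/2)$ at a prime $\ell$ is $u_\ell=1+(1-1/\ell)/(\ell^{3/2}-1)$. Let $\omega$ be the number of primes dividing at least one of the numbers $g$. At these primes we bound the $\ell$-part of $g$ by that of $c$, which replaces $u_\ell$ by $1+1/\ell$. The ratio $(1+1/\ell)/u_\ell$ is below $1.178$ for $\ell=2$ and below $1.151$ for odd $\ell$. Hence $Z\le1.948$ if $\omega=0$, and
\begin{equation}\label{Zomega}
Z\le1.948\cdot1.178\cdot1.151^{\omega-1}\qquad\text{if }\omega\ge1 .
\end{equation}
Since $2^\omega\le k$ and $1.178<2^{1/4}$, we get $Z\le1.948k^{1/4}$. Together with \eqref{WG}, this proves (c).

Next we claim that
\begin{equation}\label{Zsmall}
Z\le1.948\quad\text{if $g\le2$ for all admissible $c$.}
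\end{equation}
This is clear for odd $k$. For even $k$, the even admissible $c$ lie in one class modulo $4$. Indeed, $c\equiv2\pmod 4$ if $4\mid k$, while \eqref{adm} gives $c/2\equiv r\pmod2$ if $k\equiv2\pmod4$. The classes $2$ and $0$ modulo $4$ give Euler factors at $2$ of at most $1.25$ and $1.137$, respectively. Both are less than $u_2=1.273\ldots$, which proves \eqref{Zsmall}.

If $r=\pm1$, then $g\mid2$. So \eqref{WG} and \eqref{Zsmall} give $\operatorname{Re}W\ge0.889\,G(x)-0.279$. As $G(5\pi/6)>0.625$, this proves (b).

For (a), we have $x^2\ge\pi^2D/36$, and \eqref{WG} gives
\[
G(x)-|W-G(x)|\ge\tfrac13\big(2-Z+0.0889x^2\big).
\]
It is therefore enough to show that
\begin{equation}\label{ZD}
Z\le2+0.0243D .
\end{equation}
Since $g\mid k$ and $g\mid2r$, the congruence in \eqref{D} shows that $(g^2,24k)\mid D$. In particular $g\mid D$, and if $g$ is divisible by $2,3,4$ or $9$, then $D$ is divisible by $4,9,16$ or $27$, respectively. Also, $D$ is a square modulo $12$.

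If $D\le12$, then $D\in\{1,4,9,12\}$. For $D=1,4,12$, we have $g\le2$, and \eqref{Zsmall} applies. For $D=9$, we have $g\mid3$. The Euler factor at $3$ is then at most $1+\sqrt3(u_3-1)<1.101u_3$, so $Z<2.15$ and \eqref{ZD} holds.

If $D\ge13$, we use \eqref{Zomega}. For $\omega\le1$, it gives $Z<2.3$, which suffices. In general, $D$ is divisible by $\omega$ of the pairwise coprime numbers $4,9,5,7,11,13,\dots$. For $\omega=2$, this forces $D\ge28$, since $20$ is not a square modulo $12$, and $Z<2.65$ suffices. For $\omega\ge3$, we have $D\ge4^\omega$ and $2.3\cdot1.151^{\omega-1}<2+0.0243\cdot4^\omega$. This proves \eqref{ZD}.
\end{proof}

\begin{theorem}\label{thm-pos}
For all positive integers $k$ and $n$,
\[
c\phi_k(n)\ge\sum_{a\mid(M,n)}\frac Ma\,P_{M/a}\Big(\frac na\Big),
\]
and equality holds if and only if $k\le12$.
\end{theorem}

By Theorem \ref{thm-cusp}, we may assume that $k\ge13$. We divide the proof into three cases.

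\subsection{Case $n\ge k/12$}
Apply Lemma \ref{rad} to $J^k$ and to $V_k$, subtract, and take real parts. The terms $(0,k^2)$ cancel. Let $x_1=y\sqrt{D_k}$, so that $x_1\ge5\pi/6$. By Lemma \ref{term}(a), every polar term has $\operatorname{Re}W\ge0$ and $|W|\le2G(y\sqrt D)$. We may therefore discard all remaining terms of $J^k$ except $(\pm1,D_k)$. Lemmas \ref{polar} and \ref{term}(b) now give
\begin{equation}\label{lower}
b_k(n)\ge\frac{\pi^2}{3\sqrt3\,k^2}\big(0.88\,kD_k^{3/2}-2w_k\big)G(x_1)>\frac{D_k^{3/2}}{2k}\,G(x_1)>0 .
\end{equation}

\subsection{Case $k/24<n<k/12$}
If $n=1$, then $13\le k\le23$, and the values of $T_k(1)$ are, in order,
\begin{gather*}
13p(6),\quad7c\phi_2(3),\quad5c\phi_3(2),\quad4c\psi_4(1),\quad17p(5),\quad3c\phi_6(1),\\
19p(4),\quad5c\phi_4(1),\quad7c\phi_3(1),\quad11c\phi_2(1),\quad23p(1).
\end{gather*}
Since $c\phi_2(3)=20$, $c\phi_3(2)=27$ and $c\psi_4(1)=32$, each of these equals $k(24-k)$. Thus
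\begin{equation}\label{b1}
b_k(1)=2k(k-12)>0,\qquad13\le k\le23 .
\end{equation}

Let $n\ge2$, so that $k\ge25$. We have $yk=\frac\pi6\sqrt{k(24n-k)}\le2\pi n$ and $w_k/k^3\le k/10\le2.4n$. Applying Lemmas \ref{polar}, \ref{rad} and \ref{term}(c) to $V_k$, we find that
\begin{align*}
T_k(n)&\le\frac{\pi^2k}{3\sqrt3}\Big(1.111\,G(2\pi n)+1.111\cdot2.4n\,G(\pi n)+2.4n(1+2.4n)\Big)\\
&\le\frac{ke^{2\pi n}}{24\sqrt3\,n^2}\Big(1.111+10.7ne^{-\pi n}+19.2\pi^2n^3(1+2.4n)e^{-2\pi n}\Big).
\end{align*}
The last bracket decreases for $n\ge2$, and it is less than $1.2$ at $n=2$.

On the other hand, $\binom kn^2/k$ increases with $k$, so \eqref{binom} gives
\[
c\phi_k(n)\ge\frac k{12n}\binom{12n}n^2=\frac{ke^{2\pi n}}{24\sqrt3\,n^2}\cdot2\sqrt3\,ne^{-2\pi n}\binom{12n}n^2 .
\]
The second factor on the right exceeds $1.8$ at $n=2$. It increases from there on, because
\[
\binom{12n+12}{n+1}\Big/\binom{12n}n=12\prod_{i=1}^{11}\frac{12n+i}{11n+i}\ge\frac{7140}{276}>e^\pi\qquad(n\ge2).
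\]
We conclude that
\begin{equation}\label{twothirds}
T_k(n)\le\tfrac23\,c\phi_k(n).
\end{equation}

\subsection{Case $1\le n\le k/24$}
By \eqref{hk0}, the only term of $h_{K,0}$ or $h_{K,K/2}$ with a non-positive exponent is $q^{-K/24}$. So at most one $d$ contributes to \eqref{T}, and $T_k(n)\le k$. Since $c\phi_k(n)\ge k^2$ by \eqref{binom}, the inequality \eqref{twothirds} holds here too. This completes the proof of Theorem \ref{thm-pos}. \qed

\begin{rem}
For $k=17,19,23$, the numbers \eqref{b1} are the moduli $170$, $266$, $506$ of the congruences in \cite[Theorem 4.1(d)]{CWY}.
\end{rem}

\subsection{Partitions of order $k$}
Let $\overline{c\phi}_k(n)$ count the $k$-colored generalized Frobenius partitions of $n$ that have order $k$ under cyclic permutation of the colors. Kolitsch \cite{K1989} showed (see also \cite[Section 7]{CWY}) that
\[
\overline{c\phi}_k(n)=\sum_{a\mid(k,n)}\mu(a)\,c\phi_{k/a}(n/a).
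\]
When $(k,6)=1$, Theorem \ref{thm-pos} has the following sharper form.

\begin{theorem}\label{thm-bar}
If $(k,6)=1$ and $n\ge1$, then
\[
\overline{c\phi}_k(n)\ge k\,p\Big(kn-\frac{k^2-1}{24}\Big),
\]
and equality holds if and only if $k=1,5,7$ or $11$.
\end{theorem}

\begin{proof}
By \eqref{main} and M\"obius inversion, the difference of the two sides is
\[
\sum_{a\mid(k,n)}\mu(a)\,b_{k/a}(n/a).
\]
If $k<65$ or $n=1$, only $a=1$ contributes, and Theorem \ref{thm-pos} applies. Let $k\ge65$ and $n\ge2$. Since $0\le b_{k/a}\le c\phi_{k/a}$, it suffices to show that $b_k(n)>k\,c\phi_{k/a}(n/a)$ for each divisor $a\ge5$ of $(k,n)$.

Suppose that $n<k/12$. The product \eqref{product} shows that $c\phi_{k/a}(n/a)^a\le c\phi_k(n)$. By \eqref{twothirds} and $c\phi_k(n)\ge k^2$, we have $b_k(n)\ge\frac13c\phi_k(n)>k\,c\phi_k(n)^{1/5}$, as required.

Suppose that $n\ge k/12$. Setting $\xi=q^{-1/2}$ and $q=e^{-t}$ in \eqref{product}, we find for all $j,m\ge1$ and $t>0$ that
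\[
c\phi_j(m)\le e^{mt}\prod_{i\ge1}\big(1+e^{-(i-1/2)t}\big)^{2j}\le\exp\Big(mt+\frac{\pi^2j}{6t}\Big).
\]
The last step uses the convexity of $\log(1+e^{-u})$. Hence $c\phi_j(m)\le\exp(\pi\sqrt{2jm/3})$. Since $\sqrt{D_k}\ge0.9k$ and $\nu\ge n/2$, we have $x_1\ge0.63\pi\sqrt{2kn/3}$, and so $c\phi_{k/a}(n/a)\le e^{x_1/3}$. Restricting the integral for $G$ to $[1/3,1]$ gives $G(x_1)\ge\frac7{81}e^{x_1/3}$. Thus \eqref{lower} yields $b_k(n)>0.03k^2e^{x_1/3}>ke^{x_1/3}$.
\end{proof}

\section{Non-existence of further identities}

Let $j\mid12$. By a \emph{$j$-sum} we mean a finite sum of terms $\gamma(n)f(\alpha n+\beta)$. Here $\gamma$ is a periodic complex-valued function, $\alpha>0$ and $\beta$ are rational, and $f=c\phi_j$; if $4\mid j$, we also allow $f=c\psi_j$. Thus $T_k(n)$ is a $K$-sum, and the $1$-sums are the combinations of values of $p$.

\begin{theorem}\label{thm-no}
Let $k\ge1$, let $j\mid12$, and let $R(n)$ be a $j$-sum.
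\begin{enumerate}[{\rm (a)}]
\item If $j\ne K$, there is a constant $B$ such that
\[
|c\phi_k(n)-R(n)|>n^{-B}c\phi_k(n)
\]
for all large $n$.
\item If $j=K$ and $k\ge13$, there is a constant $B$ such that
\[
|c\phi_k(n)-R(n)|>n^{-B}b_k(n)
\]
for all large $n$ in some arithmetic progression.
\end{enumerate}
Consequently, $c\phi_k(n)$ equals a $j$-sum for all large $n$ if and only if $k\le12$ and $j=(k,12)$.
\end{theorem}

\begin{proof}
Let $\Delta$ be a real linear polynomial with positive slope. We say that a sequence has \emph{type} $\Delta$ if it equals
\[
C\,G\Big(\frac\pi6\sqrt{\Delta(n)}\Big)\big(1+O(e^{-\epsilon\sqrt n})\big)
\]
for some $C\ne0$ and $\epsilon>0$.

We first show that a finite sum of sequences of distinct types is, for large $n$, at least $n^{-B}$ times each of them in absolute value. Sequences whose slope is not maximal are exponentially smaller than the others. The main terms of maximal slope add up to $\sum_iC_iF(n+s_i)$, where $F(t)=G(\lambda\sqrt t)$ for some $\lambda>0$ and the $s_i$ are distinct. By Vandermonde's determinant, there is a least $h\ge0$ with $\sum_iC_is_i^h\ne0$. We have $F^{(m)}(t)\sim(\lambda/(2\sqrt t))^mF(t)$ for each $m$. Taylor's theorem therefore shows that the sum is asymptotic to a non-zero multiple of $n^{-h/2}F(n)$, which proves the assertion.

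Now restrict $n$ to a residue class with a sufficiently divisible modulus. There, any given $j$-sum is a combination, with non-zero constant coefficients, of distinct terms $f(m)$ with $m=\alpha n+\beta$ an integer. By \eqref{hk0} and Lemmas \ref{polar} and \ref{rad}, the term $c\phi_j(m)$ has type $j(24m-j)$, and $c\psi_j(m)$ has type $j(24m+2j)$. Distinct terms have distinct types because $24\nmid3j$. Each of these types satisfies
\begin{equation}\label{gcd}
\Delta(n)\in\Z\qquad\text{and}\qquad(\Delta(n),144)=j^2
\end{equation}
on the residue class.

The sequence $c\phi_k(n)$ has type $k(24n-k)$, and $(k(24n-k),144)=K^2$. If $j\ne K$, this type differs from all those in $R(n)$, on every residue class. This proves (a).

For (b), write $c\phi_k-R=b_k+(T_k-R)$, where $T_k-R$ is a $K$-sum. By Theorem \ref{thm-asym}, $b_k(n)$ has type $\Delta_0(n)=D_k(24n-k)/k$. In view of \eqref{gcd}, it suffices to find a residue class on which $\Delta_0(n)\notin K^2\Z$. This condition is periodic in $n$. Suppose that it fails at both $n=0$ and $n=1$. Then $K^2\mid D_k$ and $k\mid24D_k$, so $K^2\mid12$ and $k\mid288$. These force $k\le2$, a contradiction. This proves (b).

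The last statement follows from (a), (b) and Theorem \ref{thm-cusp}(b).
\end{proof}

\end{document}
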